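\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmpl}[theorem]{Example}
\DeclareMathOperator{\Res}{Res}

\title{Weak strips, strong strips and $ABC$'s by counting residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dalal and Morse
that identifies weak strips of cores with bottom strong strips. Both are
recognized by counting the residues in a horizontal strip. No ribbons,
reflections or reduced words are needed. We deduce their strong order
Pieri rule for $k$-Schur functions and their formula for dual $k$-Schur
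functions as sums over affine Bruhat counter-tableaux.

\medskip
\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte et autonome du th\'eor\`eme de Dalal et
Morse reliant bandes faibles et bandes fortes. Elle consiste \`a compter
les r\'esidus d'une bande horizontale. Nous en d\'eduisons leur r\`egle de
Pieri et leur formule pour les fonctions $k$-Schur duales.
\end{abstract}

\section{Introduction}

The Schubert classes in the cohomology of the type-$A$ affine Grassmannian
are represented \cite{Lam08} by the dual $k$-Schur functions
$\mathfrak S^{(k)}_\lambda$ of Lapointe and Morse \cite{LM08}. These
functions enumerate sequences of weak strips, which are certain chains in
the weak order on $(k+1)$-cores. Dalal and Morse \cite{DM12} found that the
strong (Bruhat) order can be used instead. Their main theorem says that for
$(k+1)$-cores $\lambda,\nu$ and $0<\ell\le k$,
\begin{equation}\label{eq:main}
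\nu/\lambda\text{ is a weak $\ell$-strip}\iff
(k+\lambda_1,\lambda)/\nu\text{ is a bottom strong $\ell$-strip}.
\end{equation}
It leads to the formula
\begin{equation}\label{eq:abc}
\mathfrak S^{(k)}_\lambda=\sum_A x^A,
\end{equation}
in which $A$ runs over the affine Bruhat counter-tableaux ($ABC$'s) with
inner shape $\lambda$.

These results are announced in \cite{DM12}, and the proof known to us is
the one in \cite[\S4]{DM17}. It works in the affine symmetric group and
builds on two results of \cite{LLMS10}: the description of a strong cover
by a reflection and a family of congruent ribbons, and the description of
weak strips by cyclically decreasing words. The ribbons in a strong chain
are analyzed, and the chains are then matched with such words.

Here we avoid describing strong covers at all. We show that each side of
\eqref{eq:main} says that $\nu/\lambda$ is a horizontal strip that raises
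the degree by $\ell$ and uses at most $\ell$ residues. The point is that
each of the $k-\ell+1$ cores in the strong chain excludes one residue from
$\nu/\lambda$, namely the length of its bottom row. Conversely, restoring
the excluded residues one at a time builds the chain. In both directions a
comparison of degrees finishes the argument.

The only outside fact used for \eqref{eq:main} and \eqref{eq:abc} is the
classical way of reading hook lengths from beta-numbers. We prove the
standard properties of cores that we need in \S\ref{sec:kschur}, the
equivalence \eqref{eq:main} in \S\ref{sec:strips}, and the formula
\eqref{eq:abc} in \S\ref{sec:abc}. The origins of the ingredients are
discussed in \S\ref{sec:related}.

\section{$k$-Schur Functions}\label{sec:kschur}

Fix $k\ge1$ and put $n=k+1$. Partitions are drawn with row $1$ at the
bottom. The cell $(i,j)$ in row $i$ and column $j$ has \emph{content} $j-i$
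and \emph{residue} $j-i \bmod n$. We write $\Res(\nu/\lambda)$ for the set
of residues that occur in $\nu/\lambda$. This shape is a \emph{horizontal
strip} if no column contains two of its cells, that is, if
$\nu_{i+1}\le\lambda_i\le\nu_i$ for all $i$. A \emph{core} is a partition
with no hook of length $n$. Its \emph{degree}, written $\deg$, counts its
hooks of length at most $k$.

\begin{defn}[\cite{LM05}]
Let $\lambda$ be a core and let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a
sequence of nonnegative integers with sum $\deg\lambda$. A
\emph{$k$-tableau} of shape $\lambda$ and $k$-weight $\alpha$ is a
semistandard tableau of shape $\lambda$ on the letters $1,\dots,r$ in which
the letter $i$ occupies exactly $\alpha_i$ residues.
\end{defn}

By definition, the coefficient of $x^\alpha$ in
$\mathfrak S^{(k)}_\lambda$ is the number of these tableaux. The $k$-Schur
functions $s^{(k)}_\lambda$ form the dual basis of
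$\mathbb Z[h_1,\dots,h_k]$.

\subsection{Weak $k$-Pieri Rule}

For any partition $\pi$ and residue $a$, let $u_a\pi$ be $\pi$ together
with all its addable corners of residue $a$, and let $d_a\pi$ be $\pi$
without its removable corners of residue $a$. Either may equal $\pi$.

\emph{Both operators preserve containment.} Indeed, if
$\pi\subseteq\sigma$, then an addable corner of $\pi$ outside $\sigma$ is
addable to $\sigma$, and a removable corner of $\sigma$ inside $\pi$ is
removable from $\pi$. Moreover, adjacent cells have different residues, so
for partitions $\pi\subseteq\sigma$,
\begin{equation}\label{eq:one}
\Res(\sigma/\pi)\subseteq\{a\}\quad\Longrightarrow\quad
\sigma\subseteq u_a\pi\ \text{ and }\ d_a\sigma\subseteq\pi .
\end{equation}
For cores, a \emph{weak cover} $\rho\lessdot\gamma$ means that
$\gamma=u_a\rho\neq\rho$ for some $a$.

\begin{defn}[\cite{DM12}]
Let $\lambda,\nu$ be cores and $0\le\ell\le k$. A horizontal strip
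$\nu/\lambda$ is a \emph{weak $\ell$-strip} if there is a chain
$\lambda=\gamma^0\lessdot\gamma^1\lessdot\dots\lessdot\gamma^\ell=\nu$
in which the rightmost cell of $\gamma^i/\gamma^{i-1}$ moves strictly to
the right as $i$ increases.
\end{defn}

The Pieri rule of \cite{LM07}, in the form recalled in \cite{DM12}, states
that for $0<\ell\le k$,
\begin{equation}\label{eq:pieri}
h_\ell\,s^{(k)}_\lambda=
\sum_{\nu/\lambda\text{ a weak $\ell$-strip}}s^{(k)}_\nu .
\end{equation}
It will be used only in Corollary~\ref{cor:pieri}.

\subsection{Strong Order}

For cores, a \emph{strong cover} $\rho\lessdot_B\gamma$ means that
$\rho\subseteq\gamma$ and $\deg\gamma=\deg\rho+1$. The following facts are
standard \cite{JK81,Las01,LM05}, and a reader who knows them can go on to
\S\ref{sec:strips}.

\begin{lma}\label{lem:basic}
Let $\gamma$ be a core.
\begin{enumerate}
\item[(a)] No hook length of $\gamma$ is divisible by $n$.
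\item[(b)] The partitions $u_a\gamma$ and $d_a\gamma$ are cores. When
different from $\gamma$, they have degrees $\deg\gamma+1$ and
$\deg\gamma-1$, respectively.
\item[(c)] Every core $\rho\subsetneq\gamma$ has $\deg\rho<\deg\gamma$.
\end{enumerate}
\end{lma}

\begin{proof}
Call the integers $\gamma_i-i+1$ ($i\ge1$) \emph{beads} and all other
integers \emph{gaps}. The cells of a partition correspond to the pairs of a
gap $x$ and a bead $y>x$, the hook length being $y-x$
\cite[\S2.7]{JK81}. So being a core means that $y-n$ is a bead whenever $y$
is. In other words, within each class modulo $n$ the beads precede the
gaps. This gives (a).

(b) An addable corner of content $c$ corresponds to a bead at $c$ and a gap
at $c+1$, and a removable one to the reverse. Adding or removing the corner
exchanges the two. Since beads precede gaps in each class, $\gamma$ cannot
have corners of both kinds with residue $a$, and the contents of its
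addable corners of residue $a$ are consecutive members of their class.

Let $s$ be the involution of $\mathbb Z$ exchanging $c$ and $c+1$ for all
$c\equiv a$. If $u_a$ or $d_a$ changes $\gamma$, it therefore acts on beads
as $s$. The result is a core, because $s$ commutes with translation by $n$,
and the other operator takes it back to $\gamma$. It remains to compute the
degree of $u_a\gamma\ne\gamma$.

The degree counts pairs of a gap $x$ and a bead $y$ with $x<y<x+n$, and
$x+n$ is a gap whenever $x$ is. The only pairs of integers whose order $s$
reverses are $\{c,c+1\}$ with $c\equiv a$. Hence $s$ affects these
inequalities only if $y=c$ is the content of an added corner and $x$ is
$c+1$ or $c+1-n$. The first case gains one pair for every added corner. The
second loses one pair whenever $c+1-n$ is a gap, that is, whenever $c-n$ is
also the content of an added corner. This holds for all but the smallest
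$c$, so the net gain is $1$.

(c) Induct on $|\gamma|$, and choose $a$ with $d_a\gamma\ne\gamma$. We have
$d_a\rho\subseteq d_a\gamma$. If the inclusion is strict, then
$\deg\rho\le\deg d_a\rho+1\le\deg d_a\gamma<\deg\gamma$. If
$d_a\rho=d_a\gamma$, then $d_a\rho=\rho$, since otherwise applying $u_a$
would give $\rho=\gamma$. In this case $\deg\rho=\deg\gamma-1$.
\end{proof}

\section{Bottom Strong Strips}\label{sec:strips}

For a core $\lambda$, put $\widehat\lambda=(k+\lambda_1,\lambda)$. The last
$k$ cells of the new bottom row have hook lengths $k,\dots,1$, and its
other cells have hook length at least $k+2$. Thus $\widehat\lambda$ is a
core and
\begin{equation}\label{eq:hat}
\deg\widehat\lambda=\deg\lambda+k .
\end{equation}
Comparing rows, we also have
\begin{equation}\label{eq:between}
\widehat\lambda/\nu\text{ is horizontal}
\iff\lambda\subseteq\nu\subseteq\widehat\lambda
\iff\nu/\lambda\text{ is horizontal and }\nu_1\le\lambda_1+k .
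\end{equation}

\begin{defn}[\cite{DM12}]\label{def:strong}
Let $\lambda,\nu$ be cores and $0\le\ell\le k$. A horizontal strip
$\widehat\lambda/\nu$ is a \emph{bottom strong $\ell$-strip} if there is a
chain of cores
\[
\nu=\nu^0\lessdot_B\nu^1\lessdot_B\dots\lessdot_B\nu^{k-\ell}=\widehat\lambda
\]
in which each $\nu^i/\nu^{i-1}$ contains the last cell of the bottom row of
$\nu^i$; equivalently, $\nu^0_1<\nu^1_1<\dots<\nu^{k-\ell}_1$.
\end{defn}

\begin{exmpl}\label{ex:strip}
Let $k=4$, $\lambda=(3,2)$ and $\nu=(4,3,1)$. The chains
\[
(3,2)\lessdot(3,3)\lessdot(4,3,1),\qquad
(4,3,1)\lessdot_B(5,3,2)\lessdot_B(7,3,2)
\]
show that $\nu/\lambda$ is a weak $2$-strip and $\widehat\lambda/\nu$ is a
bottom strong $2$-strip. The bottom rows in the second chain have lengths
$4,5,7$. Modulo $5$, these are exactly the residues missing from
$\Res(\nu/\lambda)=\{1,3\}$.
\end{exmpl}

The missing residues are explained by a single hook.

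\begin{lma}\label{lem:hook}
Let $\nu/\lambda$ be a horizontal strip with $\nu$ a core. Let $x$ be a
cell of the strip, and let $y$ be the last cell of a row of $\nu$, lying
weakly to the right of $x$. If $y$ has residue $a$, then $x$ does not have
residue $a+1$. In particular,
\begin{equation}\label{eq:missing}
\nu_1\bmod n\ \notin\ \Res(\nu/\lambda).
\end{equation}
\end{lma}

\begin{proof}
The cell $x$ is at the top of its column in $\nu$, so $x$ and $y$ are the
two ends of a hook of $\nu$. Its length is
$\operatorname{content}(y)+1-\operatorname{content}(x)$, which is not
divisible by $n$ by Lemma~\ref{lem:basic}(a). For \eqref{eq:missing}, take
$y=(1,\nu_1)$.
\end{proof}

The second lemma produces weak chains from a count. Its intermediate shapes
are not assumed to be cores.

\begin{lma}\label{lem:squeeze}
Let $\lambda=\pi^0\subseteq\pi^1\subseteq\dots\subseteq\pi^m=\nu$ be
partitions with $\Res(\pi^j/\pi^{j-1})\subseteq\{a_j\}$ for each $j$.
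Suppose that $\lambda$ and $\nu$ are cores and $m\le\deg\nu-\deg\lambda$.
Then each $\pi^j$ equals $u_{a_j}\cdots u_{a_1}\lambda$ and is a core of
degree $\deg\lambda+j$. In particular,
$\pi^0\lessdot\dots\lessdot\pi^m$ and $m=\deg\nu-\deg\lambda$.
\end{lma}

\begin{proof}
Put $\gamma=u_{a_j}\cdots u_{a_1}\lambda$ and
$\delta=d_{a_{j+1}}\cdots d_{a_m}\nu$. Since the operators preserve
containment, \eqref{eq:one} gives $\delta\subseteq\pi^j\subseteq\gamma$. By
Lemma~\ref{lem:basic}(b), $\gamma$ and $\delta$ are cores and
\[
\deg\gamma\le\deg\lambda+j\le\deg\nu-(m-j)\le\deg\delta .
\]
Lemma~\ref{lem:basic}(c) forces $\delta=\pi^j=\gamma$, with equality
throughout.
\end{proof}

Call an ordering of the residues of a horizontal strip \emph{admissible}
if, whenever two cells of the strip are side by side, the residue of the
left one comes first. Adding the cells of the strip residue by residue in
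an admissible order gives a chain of partitions, with one residue per step
as in Lemma~\ref{lem:squeeze}. If the strip misses a residue $p$, then the
order inherited from $p+1,p+2,\dots,p+k$ is admissible.

\begin{theorem}\label{thm:main}
For cores $\lambda,\nu$ and $0\le\ell\le k$, the following are equivalent.
\begin{enumerate}
\item[(W)] $\nu/\lambda$ is a weak $\ell$-strip.
\item[(S)] $\widehat\lambda/\nu$ is a bottom strong $\ell$-strip.
\item[(R)] $\nu/\lambda$ is a horizontal strip with at most $\ell$
residues, and $\deg\nu=\deg\lambda+\ell$.
\end{enumerate}
When they hold, $\nu/\lambda$ has exactly $\ell$ residues.
\end{theorem}

\begin{proof}
(W)$\Rightarrow$(R). Each weak cover adds cells of one residue and raises
the degree by $1$.

\smallskip
(R)$\Rightarrow$(W). Order the residues of $\nu/\lambda$ by the positions
of their rightmost cells, from left to right. To see that this is
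admissible, let $x'$ and $x$ be side by side in the strip, with $x'$ on the
left and of residue $a$. Let $y$ be the rightmost cell of residue $a$ in
the strip. Then $y$ does not end its row in $\nu$: this is clear if $y=x'$,
and otherwise $y$ is weakly to the right of $x$ and Lemma~\ref{lem:hook}
applies. The right neighbor of $y$ lies in the strip and has residue $a+1$,
so $a$ comes before $a+1$. Lemma~\ref{lem:squeeze} now gives the required
weak chain, and shows that there are exactly $\ell$ residues.

\smallskip
(S)$\Rightarrow$(R). By \eqref{eq:hat}, $\deg\nu=\deg\lambda+\ell$. By
\eqref{eq:between}, each $\nu^i/\lambda$ is a horizontal strip. It contains
$\nu/\lambda$ and, by \eqref{eq:missing}, misses the residue of $\nu^i_1$.
The integers $\nu^0_1<\dots<\nu^{k-\ell}_1$ lie in
$[\lambda_1,\lambda_1+k]$, so they are distinct modulo $n$. This leaves at
most $n-(k-\ell+1)=\ell$ residues for $\nu/\lambda$.

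\smallskip
(R)$\Rightarrow$(S). The bottom row of $\nu/\lambda$ has at most $k$
residues, hence at most $k$ cells. By \eqref{eq:between},
$\nu\subseteq\widehat\lambda$ and $\widehat\lambda/\nu$ is a horizontal
strip. By \eqref{eq:missing}, the strip $\widehat\lambda/\lambda$ misses
the residue of $\lambda_1+k$, and therefore so does $\nu/\lambda$. Identify
the other residues with the integers in
\[
I=\{\lambda_1,\lambda_1+1,\dots,\lambda_1+k-1\},
\]
and write $u_J=u_{a_m}\cdots u_{a_1}$ for
$J=\{a_1<\dots<a_m\}\subseteq I$. The increasing order is admissible for
both strips, and neither has more residues than its gain in degree. So
Lemma~\ref{lem:squeeze} gives
\[
\widehat\lambda=u_I\lambda,\qquad \nu=u_{J_0}\lambda,
\quad\text{where } J_0=\Res(\nu/\lambda)\text{ has $\ell$ elements}.
\]
Form $J_0\subset J_1\subset\dots\subset J_{k-\ell}=I$ by inserting the
smallest missing element of $I$ at each step, and put
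$\nu^i=u_{J_i}\lambda$. These cores are nested, since each $u_a$ only adds
cells and preserves containment.

The operator $u_a$ lengthens the bottom row, by one cell, exactly when the
length of that row is congruent to $a$. Hence the length of the bottom row
of $u_J\lambda$ is the least integer $p\ge\lambda_1$ not in $J$. It follows
that $\nu^0_1<\dots<\nu^{k-\ell}_1$. We thus have $k-\ell$ strict
inclusions of cores which together raise the degree by $k-\ell$. By
Lemma~\ref{lem:basic}(c), each is a strong cover.
\end{proof}

\begin{remark}
The same count shows that both chains are unique, as asserted in
\cite{DM12}. A weak chain adds $\ell$ residues in $\ell$ steps. So each
step adds all the cells of $\nu/\lambda$ of one residue, and the definition
prescribes the order. In a strong chain, $\widehat\lambda/\nu^i$ is a
bottom strong $(\ell+i)$-strip, so $J=\Res(\nu^i/\lambda)$ consists of all
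residues except those of $\nu^i_1,\dots,\nu^{k-\ell}_1$. The case $i=0$
recovers these lengths from $\lambda$ and $\nu$. They then determine each
$J$, and with it $\nu^i=u_J\lambda$.
\end{remark}

Substituting Theorem~\ref{thm:main} into \eqref{eq:pieri} gives the Pieri
rule of Dalal and Morse.

\begin{cor}\label{cor:pieri}
For a core $\lambda$ and $0<\ell\le k$, we have
$h_\ell\,s^{(k)}_\lambda=\sum_\nu s^{(k)}_\nu$, summed over the cores $\nu$
for which $\widehat\lambda/\nu$ is a bottom strong $\ell$-strip.
\end{cor}

\begin{exmpl}
In Example~\ref{ex:strip}, $I=\{3,4,5,6\}$, and the strong chain comes from
the sets $\{3,6\}\subset\{3,4,6\}\subset I$. The only other two-element set
$J$ for which $u_J$ raises the degree of $(3,2)$ by $2$ is $\{3,4\}$. Thus
\[
h_2\,s^{(4)}_{(3,2)}=s^{(4)}_{(4,3,1)}+s^{(4)}_{(5,2,2)} .
\]
\end{exmpl}

\section{Affine Bruhat Counter-Tableaux}\label{sec:abc}

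An $ABC$ records a sequence of bottom strong strips in one diagram.

\begin{defn}[\cite{DM12}]
Let $\alpha=(\alpha_1,\dots,\alpha_r)$ with $0\le\alpha_i\le k$. An
\emph{$ABC$ of $k$-weight $\alpha$} is a filling $A$ built from the empty
diagram $\lambda^{(0)}=\varnothing$ in $r$ steps. At step $i$, attach a new
bottom row so that the unfilled cells form $\widehat{\lambda^{(i-1)}}$, and
write $i$ in the cells of a bottom strong $\alpha_i$-strip
$\widehat{\lambda^{(i-1)}}/\lambda^{(i)}$. The \emph{inner shape} of $A$ is
$\lambda^{(r)}$, and $x^A=x^\alpha$.
\end{defn}

The shape $\lambda^{(i)}$ consists of the cells in the top $i$ rows of $A$
that are unfilled or hold a letter greater than $i$. So $A$ and the
sequence $\lambda^{(0)},\dots,\lambda^{(r)}$ determine each other.

\begin{theorem}\label{thm:abc}
Let $\lambda$ be a core. Writing $i$ in the cells of
$\lambda^{(i)}/\lambda^{(i-1)}$ is a bijection, preserving $k$-weight, from
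the $ABC$'s of inner shape $\lambda$ to the $k$-tableaux of shape
$\lambda$. Consequently $\mathfrak S^{(k)}_\lambda=\sum_Ax^A$, summed over
these $ABC$'s.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $\lambda^{(i)}/\lambda^{(i-1)}$ is a horizontal
strip with exactly $\alpha_i$ residues, and $\deg\lambda=\sum_i\alpha_i$.
So the map produces a $k$-tableau of $k$-weight $\alpha$, and it is
injective.

Conversely, take a $k$-tableau of shape $\lambda$ and $k$-weight $\alpha$,
and let $\mu^i$ be the shape filled by its letters $1,\dots,i$. Suppose
that all $\alpha_i\le k$. Then each strip $\mu^i/\mu^{i-1}$ misses a
residue and so has an admissible order. These orders refine
$\varnothing=\mu^0\subseteq\dots\subseteq\mu^r=\lambda$ to a chain of
$\deg\lambda$ steps, each using one residue. By Lemma~\ref{lem:squeeze},
$\mu^i$ is a core of degree $\alpha_1+\dots+\alpha_i$. Thus each strip
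satisfies (R), hence (S), and the tableau comes from an $ABC$.

Finally, no $\alpha_i$ can equal $k+1$. To see this, start from
$\delta^r=\lambda$ and construct cores $\delta^i\subseteq\mu^i$ downwards.
If $\alpha_i\le k$, apply to $\delta^i$ the $\alpha_i$ operators $d_a$ for
$a\in\Res(\mu^i/\mu^{i-1})$, in the reverse of an admissible order. By
\eqref{eq:one}, the resulting core $\delta^{i-1}$ lies in $\mu^{i-1}$. If
$\alpha_i=k+1$, delete the bottom row of $\delta^i$. This leaves a core,
which lies in $\mu^{i-1}$ because $\mu^i_{j+1}\le\mu^{i-1}_j$. The degree
drops by at most $k$, since the hook lengths in a row are distinct. As
$\delta^0=\varnothing$, we obtain
$\sum_i\alpha_i=\deg\lambda\le\sum_i\min(\alpha_i,k)$, so all
$\alpha_i\le k$.
\end{proof}

\begin{exmpl}
For $k=4$, the sequence $\varnothing,(3),(3,2),(4,3,1)$ gives the following
$ABC$ and $4$-tableau of $4$-weight $(3,2,2)$. Dots mark the inner shape.
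\[
\begin{array}{ccccccc}
\cdot&3&2&1\\
\cdot&\cdot&\cdot&2&2&2&2\\
\cdot&\cdot&\cdot&\cdot&3&3&3
\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{cccc}
3\\
2&2&3\\
1&1&1&3
\end{array}
\]
\end{exmpl}

\section{Related and Future Work}\label{sec:related}

The equivalence of (W) and (S), Corollary~\ref{cor:pieri} and
Theorem~\ref{thm:abc} are due to Dalal and Morse \cite{DM12,DM17}. The
identity $\widehat\lambda=u_I\lambda$ appears in \cite{DM17} in terms of
simple reflections. Describing weak strips by their residues, and
$k$-tableaux by chains of cores, goes back to \cite{LM05,LLMS10}. In
particular, Lemma~\ref{lem:hook} is a form of a property of extremal cells
from \cite{LM05}, and the case $\lambda=\varnothing$ of
Lemma~\ref{lem:squeeze} is essentially the correspondence proved there
between standard $k$-tableaux and weak chains. Our proof of
Lemma~\ref{lem:basic}(c) is the usual lifting argument for Bruhat order.

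On cores, $u_a$ and $d_a$ are the Demazure and anti-Demazure actions.
Takigiku \cite{Tak19} uses these actions, within Coxeter group theory, to
study the weak strips over a fixed core under the strong order. He proves a
chain property for weak intervals, and shows that some residue is absent
from all weak strips over a given core. Both results are close to our step
(R)$\Rightarrow$(S). What we add is the route through the two counts:
\eqref{eq:missing}, applied to every core of the strong chain, bounds the
number of residues, and Lemma~\ref{lem:squeeze} makes that bound
sufficient.

We have not addressed the spin statistic of \cite{DM12} or the
Hall--Littlewood conjecture made there. Dalal and Morse also introduce
ribbon strong strips in \cite{DM17}, where the added row is replaced by a
rectangle. It would be interesting to know whether these too can be
recognized by counting residues.

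\end{document}
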